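\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathfrak M}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Strictly Ergodic Models for Inductively Compact Groups]{Strictly Ergodic Models for Borel Actions of Inductively Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Jewett--Krieger theorem for the infinite unitary, orthogonal and symplectic groups and extend it to quasi-invariant measures. Every essentially free action has a compact model on which the Radon--Nikodym cocycle is continuous, the orbital averages converge uniformly, and the ergodic components live on disjoint minimal sets (Theorem \ref{main}, Corollary \ref{classical}). For an arbitrary direct limit of compact Lie groups, the only obstruction lies in the centre of the identity component (Theorem \ref{groups}): the result holds for $SO(\infty)$ and fails for $\Spin(\infty)$. We also answer a question of Bufetov. Varadarajan's theorem on continuous realizations holds for an inductively compact group only if the group is locally compact, but it always holds modulo null sets (Theorem \ref{varad}).
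\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Outline of the main results.}

By a theorem of Varadarajan \cite{Var}, every Borel action of a locally compact second countable group embeds into a continuous action on a compact metric space. Becker and Kechris \cite{BK} extended this to Polish groups. In his paper on ergodic decomposition, Bufetov \cite{Buf} asked when the same is true for inductively compact groups, such as the infinite unitary group. Having no compact model at his disposal, he built the decomposition from the almost sure limits of averages over the compact subgroups, following an idea of Vershik \cite{Ver}.

Theorem \ref{varad} answers the question. If every point is to be kept, the statement is false for all inductively compact groups that are not locally compact. If an invariant null set may be removed, it is true for all of them.

Our main result, Theorem \ref{main}, says that for essentially free actions the model can be chosen so that the entire ergodic decomposition becomes topological. The averages converge uniformly instead of almost surely, the decomposition map is continuous and everywhere defined, and its fibres are minimal sets. In particular, ergodic measure-preserving actions have strictly ergodic models. Theorem \ref{main} gives a necessary and sufficient condition on the group for this to be so, and Theorem \ref{groups} verifies the condition for the classical groups and many others.

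For actions of $\Z$, strictly ergodic models are due to Jewett \cite{Jew} and Krieger \cite{Kr}, and the non-ergodic version to Hansel \cite{Han}. Actions of $\R$ were treated by Jacobs \cite{Jac} and by Denker and Eberlein \cite{DE}. For discrete amenable groups see Weiss \cite{W} and Rosenthal \cite{Ros}. Locally compact models were obtained by Yuasa \cite{Yu} for infinite invariant measures, and by Danilenko and Vieprik \cite{DV}, with a continuous cocycle, for nonsingular actions of rank one. For minimal models see Jahel and Zucker \cite{JZ} and Hartman and Zimhoni \cite{HZ}; for compact models of stationary actions together with their cocycles, see \cite{AB}. In all these works the group is locally compact.

For $SU(\infty)$, even the existence of a minimal flow other than a point was an open question of Pestov until the recent paper of Codenotti, Gei\ss{} and Lupini \cite{CGL}. They construct a flow without fixed points from Oliver's actions on disks \cite{Ol}. They also show that $SU(\infty)$, $SO(\infty)$ and $Sp(\infty)$ act freely on no compact space. We use their flow in Section \ref{almostfree}. Our theorem shows that the minimal flows of these groups are in fact rich enough to model every free ergodic action.

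As in the classical proofs of the Jewett--Krieger theorem, we repeatedly replace atypical pieces of orbits by typical ones. The new difficulty is that an orbit of $K(n)$ is not isolated within an orbit of $K(n+1)$. A replacement must therefore be made continuously, and all intermediate stages must again be typical. This homotopy problem is solved in Section \ref{homotopy}.

\subsection{Borel actions, flows and models.}

Throughout,
$$
G=\bigcup_{n=1}^\infty K(n),\qquad K(n)\subset K(n+1),
$$
is an {\it inductively compact group}: the $K(n)$ are compact metrizable groups, the inclusions are continuous, and $G$ has the inductive limit topology. Integrals over compact groups are taken against the Haar probability measure. We write $K^0$ for the identity component of $K$, and $\M(X)$ for the space of Borel probability measures on $X$. Borel actions are always actions on standard Borel spaces.

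A {\it flow} is a nonempty compact metrizable space $Y$ with an action of $G$ that is jointly continuous on each $K(n)\times Y$. Every weak limit point of a sequence of orbital measures
$$
\int_{K(n)}\delta_{ky_n}\,dk,\qquad y_n\in Y,\quad n\to\infty,
$$
is invariant. In particular, every flow carries an invariant probability measure. A flow is {\it strictly ergodic} if it is minimal and this measure is unique.

Let $\nu$ be a quasi-invariant probability measure for a Borel action on $X$. It is {\it ergodic} if every invariant Borel set is null or conull, and {\it essentially free} if almost every point has trivial stabilizer. (The points with trivial stabilizer form a Borel set, by Varadarajan's theorem for the groups $K(n)$.) A {\it model} of $(X,\nu)$ is a flow $Z$ together with an injective equivariant Borel map $\varphi:X_0\to Z$ defined on an invariant Borel set $X_0$ of full measure.

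\subsection{Continuous realizations.}

\begin{theorem}\label{varad}
Let $G$ be an inductively compact group.
\begin{enumerate}
\item Every Borel action of $G$ admits an injective equivariant Borel map into a flow if and only if $G$ is locally compact. If $G$ is not locally compact, it has a free Borel action that admits no such map into any separable metrizable $G$-space with continuous orbit maps.
\item Every Borel action of $G$ with a quasi-invariant probability measure has a model.
\end{enumerate}
\end{theorem}

\subsection{Topological ergodic decomposition.}

A {\it continuous cocycle} over a flow $Z$ is a map $\rho:G\times Z\to\R_{>0}$, continuous on each $K(n)\times Z$, such that $\rho(gh,z)=\rho(g,hz)\rho(h,z)$. Let $\M(Z,\rho)$ be the set of $\eta\in\M(Z)$ with Radon--Nikodym cocycle $\rho$, that is, satisfying
\begin{equation}\label{conformal}
\int f(gz)\rho(g,z)\,d\eta(z)=\int f\,d\eta,\qquad g\in G,\ f\in C(Z).
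\end{equation}
For a group $K$ of the chain, the averaging operator of \cite{Buf} is
$$
\A_K^\rho f(z)=\frac{\int_K f(kz)\rho(k,z)\,dk}{\int_K\rho(k,z)\,dk}.
$$

{\bf Definition.} A flow is {\it almost free} if all its invariant probability measures are essentially free.

\begin{theorem}\label{main}
For an inductively compact group $G$ the following are equivalent.
\begin{enumerate}
\item[(A)] The group $G$ has an almost free flow.
\item[(B)] Every Borel action of $G$ with an essentially free ergodic invariant probability measure has a strictly ergodic model.
\item[(C)] For every Borel action of $G$ with an essentially free quasi-invariant probability measure $\nu$, there exist a model $\varphi:X_0\to Z$, a continuous cocycle $\rho$ over $Z$ and a continuous $G$-invariant map $\pi:Z\to\M(Z,\rho)$ with the following properties.
\begin{enumerate}
\item[(1)] The measure $\varphi_*\nu$ is equivalent to a measure in $\M(Z,\rho)$.
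\item[(2)] For every $f\in C(Z)$ we have $\A^\rho_{K(n)}f(z)\to\int f\,d\pi(z)$ uniformly in $z\in Z$.
\item[(3)] For every $\eta\in\pi(Z)$ the fibre $\pi^{-1}(\eta)$ is a minimal flow, and $\eta$ is the unique measure in $\M(Z,\rho)$ concentrated on it.
\item[(4)] If $\nu$ is invariant, then $\rho\equiv1$. If $\nu$ is ergodic, then $\pi$ is constant.
\end{enumerate}
\end{enumerate}
\end{theorem}

In (C), every $\mu\in\M(Z,\rho)$ satisfies $\mu=\int\pi(z)\,d\mu(z)$, and $\pi(Z)$ is the set of ergodic measures in $\M(Z,\rho)$. Thus $\pi$ is the decomposition map of \cite[Theorem 1]{Buf}. Nothing is assumed about the original Radon--Nikodym cocycle of $\nu$. By passing to an equivalent probability measure, (C) also applies to essentially free $\sigma$-finite invariant measures.

\subsection{The groups to which the theorem applies.}

Set $G^0=\bigcup_n K(n)^0$.

\begin{theorem}\label{groups}
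\begin{enumerate}
\item If the sequence $K(n)^0$ is eventually constant, in particular if all $K(n)$ are profinite, then (A)--(C) hold.
\item If all $K(n)$ are Lie groups, then (A)--(C) hold if and only if each nontrivial central element of $G^0$ acts without fixed points on some $G^0$-flow. In particular, they hold whenever $G^0$ has trivial centre.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{classical}
Statements (B) and (C) hold for $U(\infty)$, $SU(\infty)$, $O(\infty)$, $SO(\infty)$ and $Sp(\infty)$.
\end{corollary}

For example, let $U(\infty)$ act by conjugation on infinite Hermitian matrices. If an element of $U(n)$ commutes with a matrix, it fixes the columns of the block in rows $1,\dots,n$ and columns $n+1,\dots,2n$. A measure with absolutely continuous finite corners is therefore essentially free. So the Gaussian unitary ensemble has a strictly ergodic model, and the Hua--Pickrell measures of \cite{BO} have models as in (C).

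In Section \ref{examples} we show that (B) fails for $\Spin(\infty)$, and that freeness cannot be omitted from (B) for $U(\infty)$.

\section{Inverse limits.}

In this section $\nu$ is a quasi-invariant probability measure for a Borel action of $G$ on $X$. For a group $K$ of the chain, set $\nu_K=\int_K k_*\nu\,dk$. This measure is $K$-invariant and equivalent to $\nu$. Fix a sequence $(E_n)$ of Borel sets in which every member of some countable point-separating family occurs infinitely often.

\subsection{Models from approximately compatible maps.}

Let $K_1\subset K_2\subset\cdots$ be a subsequence of the chain. Let $(Z_n,d_n)$ be nonempty compact metric spaces with continuous $K_n$-actions, and let $p_n:Z_{n+1}\to Z_n$ be $K_n$-equivariant and $1$-Lipschitz. The inverse limit $Z$ is a flow: for $g\in K_n$, the point $gz$ is determined by $(gz)_j=gz_j$, $j\ge n$.

\begin{lemma}\label{limit}
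Let $\varphi_n:X\to Z_n$ be $K_n$-equivariant Borel maps and $f_n:Z_n\to\R$ be $1$-Lipschitz functions. Assume that, for $n\geq2$, each of the inequalities
\begin{equation}\label{approx}
d_n(p_n\varphi_{n+1},\varphi_n)\le2^{-n},\qquad |f_n\circ\varphi_n-1_{E_n}|\le2^{-n}
\end{equation}
holds outside a set of measure at most $2^{-n}$. Then there is a model $\varphi:X_0\to Z$ such that, for almost every $x$ and all large $n$,
\begin{equation}\label{close}
d_n(\varphi(x)_n,\varphi_n(x))\le2^{1-n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X'$ be the set of $x$ for which the limit
$$
\varphi(x)_n=\lim_{j\to\infty}p_n\cdots p_{j-1}\varphi_j(x)
$$
exists for all large $n$, and hence for all $n$. This Borel set is $G$-invariant, and $\varphi$ is equivariant on it. The Borel--Cantelli lemma gives $\nu(X')=1$ and \eqref{close}. It also gives $f_n(\varphi(x)_n)-1_{E_n}(x)\to0$ almost surely. Hence $\varphi$ is injective on a conull Borel set $C\subset X'$.

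Let $C_n$ be the set of $x\in X'$ such that $kx\in C$ for almost all $k\in K_n$. It is Borel, conull and $K_n$-invariant. If $x,x'\in C_n$ have the same image, then $kx=kx'$ for almost all $k$, so $x=x'$. Thus $\varphi$ is injective on the $G$-invariant conull set $X_0=\liminf C_n$.
\end{proof}

\subsection{Smoothing.}

We use the convolution device of Mackey \cite{Mac} and Varadarajan \cite{Var}. By the Peter--Weyl theorem, a compact metrizable group $L$ has an approximate identity consisting of nonnegative, continuous, conjugation-invariant functions $\kappa$ of integral one, the translates of each spanning a finite-dimensional space. For a finite-dimensional space $V$ and a bounded Borel map $w:L\to V$, put
\begin{equation}\label{smooth}
P_\kappa w(l)=\int_L\kappa(h)w(lh)\,dh.
\end{equation}
The operator $P_\kappa$ has finite rank, takes values in $C(L,V)$, and commutes with left and right translations. As $\kappa$ runs through the approximate identity, $P_\kappa$ tends to the identity uniformly on compact subsets of $C(L,V)$.

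\begin{lemma}\label{smoothing}
Let $K$ be a closed subgroup of $L=K(m)$. Let $Z$ be a compact convex invariant set in a finite-dimensional orthogonal representation $V$ of $K$, and let $\varphi:X\to Z$ be Borel and $K$-equivariant. For every $\eps>0$ there exist a compact convex invariant set $Z'$ in a finite-dimensional orthogonal representation of $L$, a continuous $K$-equivariant map $p:Z'\to Z$ and an $L$-equivariant Borel map $\varphi':X\to Z'$ such that $\nu\{|p\varphi'-\varphi|>\eps\}<\eps$.
\end{lemma}

\begin{proof}
Let $Z'$ consist of the maps $w:L\to Z$ in the range of $P_\kappa$ that satisfy $w(kl)=kw(l)$ for $k\in K$. The group $L$ acts on $Z'$ by right translations. Put $p(w)=w(e)$, and let $\varphi'(x)$ be the image under $P_\kappa$ of $l\mapsto\varphi(lx)$. Then $p\varphi'(x)=\int\kappa(h)\varphi(hx)\,dh$, which tends to $\varphi$ in $L_1(\nu_L)$, and so in $\nu$-measure.
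\end{proof}

Taking $K=\{e\}$ and $\varphi=1_E$, we obtain the following.

\begin{corollary}\label{ball}
For any Borel set $E$, any group $L$ of the chain and any $\eps>0$, there exist a closed ball $B$ about the origin in a finite-dimensional orthogonal representation of $L$, an $L$-equivariant Borel map $\psi:X\to B$ and $f\in C(B)$ such that $\nu\{|f\circ\psi-1_E|>\eps\}<\eps$.
\end{corollary}

\begin{proof}[Proof of the second claim of Theorem \ref{varad}]
Let $K_n=K(n)$ and let $Z_1$ be a point. Given $Z_n$, $d_n$ and $\varphi_n$, apply Lemma \ref{smoothing} and Corollary \ref{ball} with $L=K_{n+1}$, $E=E_{n+1}$ and small $\eps$. Put $Z_{n+1}=Z'\times B$ and $\varphi_{n+1}=(\varphi',\psi)$. Choose a compatible metric $d_{n+1}$ for which the resulting $p_n$ and $f_{n+1}$ are $1$-Lipschitz. Lemma \ref{limit} now applies.
\end{proof}

\section{Names and blocks.}

In Sections 3--5 we assume that $G$ is not compact, so that $[K(m):K(n)]\to\infty$ as $m\to\infty$. We distinguish two cases.

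{\it Case I. The sequence $K(n)^0$ is eventually constant.} Dropping the first terms of the chain, we assume that it is constant. No further hypothesis is needed.

{\it Case II. The sequence $K(n)^0$ is not eventually constant.} Here we assume (A) and fix a {\it connected} almost free flow $Y$. To obtain one, take the join of an almost free flow with itself. The join maps to the original flow by an equivariant Borel map, so it is again almost free.

\subsection{Definitions.}

Let $K\subset L$ be groups of the chain and let $Z$ be a compact metric $K$-space. A {\it name} is a pair $z=(w,u)$ of Borel maps $w:L\to Z$ and $u:L\to\R_{>0}$ such that
$$
w(kl)=kw(l),\qquad u(kl)=u(l)\quad(k\in K),\qquad\int_Lu\,dl=1.
$$
Its {\it law} is the $K$-invariant probability measure
$$
\sigma(z)=\int_L\delta_{w(l)}\,u(l)\,dl.
$$
The group $L$ acts on names by right translations, and this action preserves laws. We say that names converge {\it in measure} if the maps $w$ converge in measure and the functions $u$ converge in $L_1$. The laws then converge weakly.

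Continuous names are given the uniform topology. For a continuous name put $p(z)=w(e)$ and $\mathbf u(z)=u(e)$. The map $p$ is $K$-equivariant, $\mathbf u$ is $K$-invariant, and
$$
p(lz)=w(l),\qquad\mathbf u(lz)=u(l).
$$

{\bf Remark.} Everything below remains valid, with the same proofs, if the word ``name'' is restricted to pairs with $u\equiv1$. We use that version when the given measure is invariant.

{\bf Definition.} In Case I, a {\it $K$-block} is any nonempty compact metrizable $K$-space. In Case II, a {\it $K$-block} is the closure of a bounded connected invariant open set $U$ in a finite-dimensional orthogonal representation of $K$, such that there is a continuous $K$-equivariant map $Y\to U$.

In both cases a point is a block, and the product of a block with a ball as in Corollary \ref{ball} is a block. The following proposition is the key step. It is proved in Section \ref{homotopy}.

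\begin{proposition}\label{blocks}
Let $Z$ be a $K$-block, and let $\OO\subset\M(Z)$ be a convex open set containing a $K$-invariant measure. For every sufficiently large group $L$ of the chain there is a countable set $\mathcal N$ of continuous names such that:
\begin{enumerate}
\item every name with law in $\OO$ is a limit in measure of elements of $\mathcal N$;
\item every finite subset of $\mathcal N$ lies in an $L$-block consisting of continuous names whose laws belong to $\OO$.
\end{enumerate}
\end{proposition}

\subsection{The inductive step.}

Let $G$ act freely on $X$. Let $\nu$ be a quasi-invariant probability measure that is invariant under $K$. For $L\supset K$, let $v=d\nu/d\nu_L$. The measures $\nu$ and $\nu_L$ agree on $L$-invariant sets, so we can choose a positive $K$-invariant Borel version of $v$ with $\int_Lv(lx)\,dl=1$ for all $x$. If $\nu$ is $G$-invariant, we take $v\equiv1$.

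For a compact metric space $(Z,d)$, we metrize $\M(Z)$ by the norm
$$
\|\sigma\|=\sup\{|\sigma(f)|:\ |f|\le1,\ f\text{ is $1$-Lipschitz}\}.
$$

\begin{proposition}\label{step}
Let $(Z,d)$ be a $K$-block, let $\varphi:X\to Z$ be Borel and $K$-equivariant, and let $\eps>0$. After an invariant null set is discarded, there exist a finite partition of $X$ into $G$-invariant Borel sets $X_b$ of positive measure and measures $\sigma_b\in\M(Z)$ with the following property. For every sufficiently large $L$ there are $L$-blocks $Z_b$ of continuous names and $L$-equivariant Borel maps $\varphi':X_b\to Z_b$ such that:
\begin{enumerate}
\item for every $z\in Z_b$ we have $\|\sigma(z)-\sigma_b\|<\eps$, and $p(Lz)$ is $\eps$-dense in $Z$;
\item outside a set of $\nu$-measure less than $\eps$,
$$
d(p\varphi',\varphi)\le\eps,\qquad|\log\mathbf u\circ\varphi'-\log v|\le\eps.
$$
\end{enumerate}
\end{proposition}

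\begin{proof}
Put $\delta=\eps/10$. Each $x\in X$ has the name $l\mapsto(\varphi(lx),v(lx))$, whose law we denote by $\sigma_x^L$. It is an $L$-invariant function of $x$. For $f\in C(Z)$, the function $\sigma^L_x(f)$ is the $\nu$-conditional expectation of $f\circ\varphi$ given the $L$-invariant sets. By the reverse martingale theorem, $\sigma_x^L$ converges, as $L$ increases, to a $K$-invariant measure $\sigma_x$. The set of convergence is conull and $G$-invariant, and the limit is a $G$-invariant function of $x$.

Since $\M(Z)$ is compact, we can choose the sets $X_b$ and $K$-invariant measures $\sigma_b$ so that $\|\sigma_x-\sigma_b\|<\delta$ on $X_b$. Cover $Z$ by nonempty open sets $B_1,\dots,B_R$ of diameter less than $\eps$, and put
$$
\OO_b=\{\sigma\in\M(Z):\ \|\sigma-\sigma_b\|<\eps,\ \ \sigma(B_i)>0\text{ for all }i\}.
$$
This set is open and convex. It contains the mixture of $\sigma_b$ with a small multiple of a $K$-invariant measure of full support. Take $L$ so large that:
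\begin{itemize}
\item Proposition \ref{blocks} gives a set $\mathcal N_b$ for every $\OO_b$;
\item $[L:K]\ge R/\delta$;
\item $\|\sigma_x^L-\sigma_x\|<\delta$ outside a set of measure less than $\delta$ and less than every $\nu(X_b)$. The points where this inequality holds will be called {\it good}.
\end{itemize}

Choose a Borel transversal $S$ for the free action of $L$. Then $X\cong L\times S$, and $\nu=v(ls)\,dl\,d\bar\nu(s)$ for a probability measure $\bar\nu$ on $S$.

Let $s\in S\cap X_b$ be good. Split $K\backslash L$ into at least $R/\delta$ Borel sets of positive measure, and select the $R$ sets of least weight for the measure $v(ls)\,dl$. Their total weight is at most $\delta$. Over the $i$-th of them, use a Borel section of $L\to K\backslash L$ to redefine the first component of the name of $s$, so that it takes values in the $K$-orbit of a point of $B_i$. The new law charges every $B_i$ and is within $4\delta$ of $\sigma_b$, so it lies in $\OO_b$. In particular, $\mathcal N_b$ is nonempty.

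Enumerate $\mathcal N_b$ as $z_j=(w_j,u_j)$. By the first claim of Proposition \ref{blocks}, there is $j$ such that
$$
d(w_j(l),\varphi(ls))\le\eps,\qquad|\log u_j(l)-\log v(ls)|\le\eps
$$
outside a set of $v(ls)\,dl$-measure less than $2\delta$. Let $j(s)$ be the least such $j$; this is a Borel function of $s$. Choose $J$ such that the good $s$ with $j(s)>J$ have total measure less than $\delta$. For these $s$, and for the $s$ that are not good, set $j(s)=1$.

Let $Z_b$ be a block containing $z_1,\dots,z_J$, as in the second claim of Proposition \ref{blocks}, and put $\varphi'(ls)=lz_{j(s)}$. The laws of the elements of $Z_b$ lie in $\OO_b$, which gives (1). The exceptional set in (2) has measure at most $4\delta$.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{proofmain}

We first establish (C) in Cases I and II. Restrict the action to its free part, put $K_1=K(1)$, and replace $\nu$ by $\nu_{K_1}$. Invariant null sets are discarded along the way without further mention.

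\subsection{Construction of the model.}

At stage $n$ we shall have a group $K_n$ of the chain, a finite partition of $X$ into $G$-invariant sets $X_a$ of positive measure, a disjoint union $Z_n=\bigsqcup_aZ_a$ of $K_n$-blocks, and a $K_n$-equivariant Borel map $\varphi_n$ sending $X_a$ to $Z_a$. For $n\ge2$ we shall also have continuous maps
$$
p_{n-1}:Z_n\to Z_{n-1},\qquad u_{n-1}:Z_n\to\R_{>0},\qquad f_n:Z_n\to\R.
$$
The space $Z_1$ is a point. Functions on earlier spaces are identified with their pullbacks to later ones.

Suppose that stage $n$ is given. Put $h_n=u_1\cdots u_{n-1}\in C(Z_n)$, with $h_1=1$, and
$$
A_nf(z)=\int_{K_n}f(kz)h_n(kz)\,dk.
$$
Fix a dense sequence in the unit ball of $C(Z_n)$. Let $\mathcal F_n\subset C(Z_n)$ consist of the first $n$ terms of each of the sequences fixed for $Z_1,\dots,Z_n$. Choose a compatible metric $d_n$ on $Z_n$ for which $p_{n-1}$, $\log u_{n-1}$, $f_n$ and the functions $A_nf$, $f\in\mathcal F_n$, are $1$-Lipschitz.

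Apply Proposition \ref{step} to each $X_a$, with the normalized restriction of $\nu_n=\nu_{K_n}$ and a common group $L=K_{n+1}$ strictly larger than $K_n$. Take $\eps\le2^{-n}$ so small that sets of $\nu_n$-measure less than $\eps$ have $\nu$-measure less than $2^{-n}$. Multiply each of the resulting blocks by the ball that Corollary \ref{ball} gives for $E_{n+1}$ with accuracy $2^{-n-1}$, and put $\varphi_{n+1}=(\varphi',\psi)$. Let $p_n$ and $u_n$ be the maps $p$ and $\mathbf u$ on the first factor, and let $f_{n+1}$ be the function $f$ on the second. This completes stage $n+1$.

By construction, $u_n$ is $K_n$-invariant and
\begin{equation}\label{norm}
\int_{K_{n+1}}u_n(lz)\,dl=1.
\end{equation}
The inequalities \eqref{approx} hold, so Lemma \ref{limit} yields a model $\varphi:X_0\to Z=\varprojlim Z_n$.

\subsection{Uniform convergence of the averages.}

For $g\in K_n$ put $\rho(g,z)=h_n(gz)/h_n(z)$. This does not depend on $n$, because $u_j$ is $K_n$-invariant for $j\ge n$. Hence $\rho$ is a continuous cocycle. Induction and \eqref{norm} give $A_n1=1$, so $A_n=\A^\rho_{K_n}$. The cocycle identity and the invariance of Haar measure give $\A^\rho_L\A^\rho_K=\A^\rho_L$ whenever $K\subset L$.

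For a block $Z_b$ of $Z_{n+1}$, let $[b]=\{z\in Z:z_{n+1}\in Z_b\}$. Each $p_j$ maps a block into a block, so $[b]$ is a $G$-invariant clopen set. For $f\in\mathcal F_n$ and $z\in[b]$ we have
$$
A_{n+1}f(z)=\int_{K_{n+1}}(A_nf)(p_n(lz_{n+1}))\,u_n(lz_{n+1})\,dl.
$$
This is the integral of $A_nf$ against the law of the name component of $z_{n+1}$. By the first claim of Proposition \ref{step}, it is within $2^{-n}$ of $\sigma_b(A_nf)$. If $K(m)\supset K_{n+1}$, then $\A^\rho_{K(m)}f(z)$ is an average of values of $A_{n+1}f$ on $[b]$. Therefore
\begin{equation}\label{cauchy}
|\A^\rho_{K(m)}f(z)-\sigma_b(A_nf)|\le2^{-n},\qquad z\in[b].
\end{equation}
The sets $\mathcal F_n$ increase, and their union is dense in the unit ball of $C(Z)$. Hence $\A^\rho_{K(m)}f$ converges uniformly for every $f\in C(Z)$. The limit has the form $\int f\,d\pi(z)$ for a continuous invariant map $\pi:Z\to\M(Z)$. The measure $f\mapsto\A^\rho_{K(m)}f(z)$ satisfies \eqref{conformal} for $g\in K(m)$, so $\pi(z)\in\M(Z,\rho)$. This proves (2).

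\subsection{The fibres.}

Let $F(z)$ be the set of $z'\in Z$ such that $z'_n$ and $z_n$ lie in the same block for every $n$. It is closed and invariant, so it carries $\pi(z)$. By \eqref{cauchy}, $\pi$ is constant on $F(z)$. The sets $F(z)$ partition $Z$, and so they are exactly the fibres of $\pi$.

If $\mu\in\M(Z,\rho)$, then $\mu(\A^\rho_Kf)=\mu(f)$ by \cite[Lemma 1]{Buf}. Passing to the limit gives $\mu=\int\pi(z)\,d\mu(z)$. In particular, $\pi(z)$ is the only element of $\M(Z,\rho)$ concentrated on $F(z)$.

Let $z'\in F(z)$. By the first claim of Proposition \ref{step}, for every $n$ there is $g\in K_{n+1}$ with $d_n((gz)_n,z'_n)\le2^{-n}$. The maps $p_j$ are $1$-Lipschitz, so $z'$ lies in the closure of $Gz$. Thus $F(z)$ is minimal, and (3) is proved.

If $\nu$ is invariant, all $u_n$ equal $1$. If $\nu$ is ergodic, each $Z_n$ is a single block. This proves (4).

\subsection{The measure class.}

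Let $v_n=d\nu_n/d\nu_{n+1}$, so that $\nu=v_1\cdots v_{n-1}\nu_n$. By the second claim of Proposition \ref{step}, the Borel--Cantelli lemma and \eqref{close}, the series
$$
\sum_n|\log u_n\circ\varphi-\log v_n|
$$
converges almost surely. Hence the functions $H_n=\prod_{j<n}(u_j\circ\varphi)/v_j$ converge almost surely to a positive finite limit $H$.

The measure $H_n\nu=(h_n\circ\varphi)\nu_n$ has total mass one, because $\nu_n$ is $K_n$-invariant and $A_n1=1$. Its Radon--Nikodym derivative under $g\in K_n$ is $\rho(g,\varphi(x))$. Writing $r(g,x)$ for the corresponding derivative of $\nu$, we get
$$
H_n(gx)\,r(g,x)=\rho(g,\varphi(x))\,H_n(x)\quad\text{almost surely}.
$$
The same identity then holds for $H$. By Fatou's lemma, $H\nu$ is finite. After normalization, $\varphi_*(H\nu)$ belongs to $\M(Z,\rho)$, and it is equivalent to $\varphi_*\nu$. This proves (1).

\subsection{End of the proof.}

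If $G$ is compact, write $X\cong G\times S$, embed $S$ in the Cantor set $\mathcal C$, and take $Z=G\times\mathcal C$ and $\rho\equiv1$. If $\nu$ is ergodic, take $Z=G$. Then (C) is clear.

We have now shown that (A) implies (C), and have also proved the first claim of Theorem \ref{groups}. Clearly (C) implies (B). In Section \ref{odometer} we construct, for every $G$, a free Borel action with an ergodic invariant probability measure. A strictly ergodic model of that action is an almost free flow, so (B) implies (A). \qed

\section{Proof of Proposition \ref{blocks}.}\label{homotopy}

The space of continuous names is separable, so we need not ask for $\mathcal N$ to be countable.

\subsection{Case I.}

The space $K\backslash L$ is zero-dimensional, and the map $L\to K\backslash L$ is open. By Michael's selection theorem for zero-dimensional spaces \cite{Mi}, this map has a continuous section. Restriction to the section identifies names with pairs of Borel maps on $K\backslash L$, and continuous names with pairs of continuous maps. On a zero-dimensional compact space, Borel maps are approximated by locally constant ones. We can therefore let $\mathcal N$ consist of all continuous names with law in $\OO$. Finite unions of $L$-orbits serve as the blocks.

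\subsection{Case II: local deformations.}

For the rest of the section, $Z=\overline U$, where $U\subset V$ is as in the definition of a block.

Let $T$ be a compact metric $K$-space and let $y_0\in T$ have trivial stabilizer. For any vector $\xi$ in a finite-dimensional representation of $K$, there is a continuous equivariant map on $T$ whose value at $y_0$ is $\xi$. Indeed, extend $ky_0\mapsto k\xi$ by Tietze's theorem and average over $K$.

\begin{lemma}\label{local}
Let $F:T\to U$ be continuous and equivariant. Let $\gamma:[t_0,t_1]\to U$ be a path starting at $F(y_0)$, and let $\delta>0$. There exist an invariant open set $O\ni y_0$ and a continuous equivariant map $H:O\times[t_0,t_1]\to U$ such that
$$
H(y,t_0)=F(y),\qquad H(y_0,t)=\gamma(t),\qquad\dist(H(y,t),K\gamma(t))<\delta.
$$
\end{lemma}

\begin{proof}
Let $K$ act on $\operatorname{End}V$ by left composition, and take a continuous equivariant map $a:T\to\operatorname{End}V$ with $a(y_0)=\mathrm{Id}$. Put
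$$
H(y,t)=F(y)+a(y)(\gamma(t)-\gamma(t_0)).
$$
The required conditions hold for all $t$ on an invariant open set containing $y_0$.
\end{proof}

Such deformations can be glued. Suppose that finitely many disjoint invariant compact sets $C_j$ lie in the domains $O_j$ of deformations $H_j$ of $F$. Choose invariant continuous functions $\chi_j:T\to[0,1]$ that equal $1$ on $C_j$ and have disjoint supports contained in $O_j$. Put
\begin{equation}\label{glue}
H(y,t)=H_j\bigl(y,\,t_0+\chi_j(y)(t-t_0)\bigr)\quad\text{for }y\in\operatorname{supp}\chi_j,
\end{equation}
and $H(y,t)=F(y)$ elsewhere. This is an equivariant homotopy of $F$ in $U$ that agrees with $H_j$ on $C_j$.

We write $\beta_\eta$ for the function that equals $0$ on $(-\infty,0]$, equals $1$ on $[\eta,\infty)$, and is linear in between.

\subsection{Cutting the flow.}

Let $\M_{\rm inv}$ be the compact set of $G$-invariant probability measures on $Y$. The next lemma is a form of the small boundary property of \cite{LW}, relative to $K$.

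\begin{lemma}\label{cut}
Let $\mathcal U$ be a family of $K$-invariant open subsets of $Y$ that covers the points with trivial $G$-stabilizer, and let $\delta>0$. There exist finitely many disjoint $K$-invariant compact sets $C_j$, each contained in a member of $\mathcal U$, and a continuous $K$-invariant function $\theta:Y\to[0,1]$ such that, for every $\mu\in\M_{\rm inv}$:
\begin{enumerate}
\item $\mu(\bigcup C_j)>1-3\delta$;
\item $\theta_*\mu$ can be coupled with Lebesgue measure on $[0,1]$ so that the two variables differ by at most $2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Step 1. Functions with nonzero derivative.} Since we are in Case II, some group $L_0\supset K$ of the chain satisfies $L_0^0\not\subset K$. In a compact connected group the one-parameter subgroups have dense union \cite[Chapter 9]{HM}. Hence $L_0$ has a one-parameter subgroup $(g_t)$ that is not contained in $K$.

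Let $\mathcal R$ be the space of $K$-invariant functions $f\in C(Y)$ whose $L_0$-translates span a finite-dimensional space. By the Peter--Weyl theorem, $\mathcal R$ separates the $K$-orbits. For $f\in\mathcal R$, the function $t\mapsto f(g_ty)$ is smooth, with second derivative bounded uniformly in $y$. Its derivative $Df(y)$ at $t=0$ is continuous in $y$.

If $y_0$ has trivial stabilizer, then $Df(y_0)\ne0$ for some $f\in\mathcal R$. To see this, take a finite-dimensional orthogonal representation of $L_0$ with a $K$-fixed vector $\xi$ that is not fixed by $(g_t)$. Let $\Lambda$ be the skew-symmetric generator of $(g_t)$ in this representation. Take a continuous $L_0$-equivariant map $b$ on $Y$ with $b(y_0)=\Lambda\xi$. Then $f=\langle b,\xi\rangle$ belongs to $\mathcal R$, and $Df(y_0)=-|\Lambda\xi|^2\neq0$.

Consider the open set of points that lie in a member of $\mathcal U$ and at which some $Df$ is nonzero. Since $Y$ is almost free, this set has full measure for every $\mu\in\M_{\rm inv}$. The measure of an open set is lower semicontinuous in $\mu$, and $\M_{\rm inv}$ is compact. Hence our set contains a compact set $C$ with $\mu(C)>1-\delta$ for all $\mu\in\M_{\rm inv}$. By compactness we can choose $f=(f_1,\dots,f_q)\in\mathcal R^q$ and $c,c',r>0$ such that:
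\begin{itemize}
\item $c\le|Df|\le c'$ on $C$;
\item every subset of $KC$ whose image under $f$ has diameter less than $r$ lies in a member of $\mathcal U$.
\end{itemize}

{\it Step 2. Thin shells have small measure.} Let $\Delta(x)=\dist(x,\Z^q)$ for $x\in\R^q$. For $a\in\R^q$, $s\in\R$ and $0<\eta<1/4$, put
$$
\Sigma(a,s,\eta)=\{x\in\R^q:|\Delta(x-a)-s|\le\eta\}.
$$
A spherical shell of bounded radius and thickness $O(\eta)$ meets any line in a set of length $O(\sqrt\eta)$. A segment of length at most $c'$ is within distance $\sqrt q$ of only boundedly many lattice points. Moreover,
$$
Nf(g_{t/N}y)=Nf(y)+tDf(y)+O(1/N)
$$
uniformly in $y\in Y$ and $t\in[0,1]$. Consequently, for $N\ge N(\eta)$, $y\in C$ and all $a,s$,
\begin{equation}\label{shell}
\operatorname{Leb}\{t\in[0,1]:Nf(g_{t/N}y)\in\Sigma(a,s,\eta)\}\le c''\sqrt\eta,
\end{equation}
where $c''$ depends only on $q,c,c'$. For $\mu\in\M_{\rm inv}$ we have $\mu(E)=\int\!\!\int_0^11_E(g_{t/N}y)\,dt\,d\mu(y)$. Hence \eqref{shell} shows that the preimage under $Nf$ of a union of $I$ sets $\Sigma(a,s,\eta)$ has $\mu$-measure at most $\delta+Ic''\sqrt\eta$.

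Choose $a_1,\dots,a_I$ such that the open balls of radius $1/4$ centred at the points of $\bigcup_i(a_i+\Z^q)$ cover $\R^q$. Fix $\eta$ with $Ic''\sqrt\eta<\delta$, and then $N\ge N(\eta)$ with $1/N<r$.

{\it Step 3. The sets $C_j$.} Consider the closed set of $x$ with $|\Delta(x-a_i)-1/4|\ge\eta$ for all $i$. Partition it according to which of the balls contain $x$. The pieces form a locally finite family of disjoint closed sets of diameter at most $1/2$. Let the $C_j$ be the nonempty intersections of $KC$ with their preimages under $Nf$. Each $C_j$ lies in a member of $\mathcal U$, and Step 2 gives (1).

{\it Step 4. The function $\theta$.} Put $\theta_0=\Delta(Nf)$. By Step 2,
$$
\mu\{|\theta_0-s|\le\eta\}<2\delta\qquad\text{for all }s\in\R,\ \mu\in\M_{\rm inv}.
$$
The left-hand side is upper semicontinuous in $(\mu,s)$, and limit points of orbital measures are invariant. The same inequality therefore holds for all orbital measures of a sufficiently large group $L_1\supset K$ of the chain. Define
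$$
\theta(y)=\int_{L_1}\beta_\eta\bigl(\theta_0(y)-\theta_0(ly)\bigr)\,dl.
$$
This function is continuous and $K$-invariant.

Fix an $L_1$-orbit, and let $\Phi$ be the distribution function of $\theta_0$ on it. Then $\Phi(\theta_0-\eta)\le\theta\le\Phi(\theta_0)$. The quantile coupling provides a uniformly distributed variable that lies between the same two bounds, and these differ by less than $2\delta$. Thus (2) holds for every orbital measure of $L_1$. It then holds for their averages, which include all $\mu\in\M_{\rm inv}$.
\end{proof}

\begin{lemma}\label{equi}
Let $\OO\subset\M(Z)$ be an open set containing a $K$-invariant measure. There is a continuous $K$-equivariant map $F':Y\to U$ such that, for every sufficiently large $L$ and every $y\in Y$, the name $l\mapsto(F'(ly),1)$ has its law in $\OO$.
\end{lemma}

\begin{proof}
A $K$-invariant measure on $\overline U$ is a limit of finite convex combinations of orbital measures of points of $U$. Since $U$ is path connected, there is a path $\gamma:[0,1]\to U$ for which
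$$
\sigma_\gamma=\int_0^1\!\!\int_K\delta_{k\gamma(t)}\,dk\,dt
$$
lies in $\OO$. Indeed, let the path spend almost all of its time resting at those points.

Let $F:Y\to U$ be the map from the definition of a block, and let $\delta>0$. For each $y_0$ with trivial stabilizer, extend $\gamma$ to a path on $[-1,1]$ starting at $F(y_0)$, and apply Lemma \ref{local}. Apply Lemma \ref{cut} to the resulting open sets. Glue the deformations by \eqref{glue}, and put $F'(y)=H(y,\theta(y))$. This map is continuous and equivariant, and
$$
\dist\bigl(F'(y),K\gamma(\theta(y))\bigr)<\delta\qquad\text{for }y\in\bigcup C_j.
$$
Hence, for each $K$-invariant $f\in C(Z)$, the integral $\int f\circ F'\,d\mu$ tends to $\int_0^1f(\gamma(t))\,dt=\sigma_\gamma(f)$ as $\delta\to0$, uniformly in $\mu\in\M_{\rm inv}$. Both $F'_*\mu$ and $\sigma_\gamma$ are $K$-invariant. So, for small $\delta$, we have $F'_*\mu\in\OO$ for all $\mu\in\M_{\rm inv}$. Since limit points of orbital measures are invariant and $\OO$ is open, the same holds for all orbital measures of large $L$.
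\end{proof}

\subsection{Paths of names.}

Take $L$ so large that Lemma \ref{equi} applies and $K$ is not open in $L$. The invariant measure on $K\backslash L$ then has no atoms. Let $W$ be the set of continuous names $(w,u)$ with $w(L)\subset U$ and with law in $\OO$. In the coordinates $(w,u-1)$, it is an open $L$-invariant subset of a Banach space $\mathcal V\subset C(L,V\oplus\R)$.

\begin{lemma}\label{paths}
Every name with law in $\OO$ is a limit in measure of elements of any given path component of $W$.
\end{lemma}

\begin{proof}
Let $z_0=(w_0,u_0)\in W$, and let $z=(w,u)$ have its law in $\OO$. We first join $z_0$ to an approximation of $z$ without regard to laws, and then correct the path.

Let $\delta>0$. By Lusin's theorem and equivariance, $w$ is continuous on a $K$-invariant compact set $C\subset L$ of measure greater than $1-\delta$. The group $K$ acts freely on $L$. For each $l_0\in C$, apply Lemma \ref{local} to $w_0$ and to a path that ends within $\delta$ of $w(l_0)$. On a sufficiently small invariant neighbourhood of $l_0$, the terminal map of the deformation is within $2\delta$ of $w$ at the points of $C$.

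By regularity of Haar measure, there are finitely many disjoint invariant compact subsets of $C$, each inside one of these neighbourhoods, with total measure greater than $1-2\delta$. Gluing by \eqref{glue} gives an equivariant homotopy $w_t:L\to U$, $0\le t\le1$, with $w_1$ close to $w$ in measure. Let $u_1$ be a positive continuous $K$-invariant function of integral one that is close to $u$ in $L_1$, and let $u_t=(1-t)u_0+tu_1$. Put $z_t=(w_t,u_t)$. The name $z_1$ can be made as close to $z$ as we wish. In particular, we may assume $z_1\in W$.

It remains to join $z_0$ to $z_1$ inside $W$. We do so by running the homotopy at different times in different places. There are continuous functions $\theta_i:K\backslash L\to[0,1]$ such that the distribution of $(Kl,\theta_i(Kl))$ tends to the product measure on $(K\backslash L)\times[0,1]$. To construct them, partition $K\backslash L$ into Borel sets of diameter less than $1/i$. On each set of positive measure take a uniformly distributed Borel function, and approximate the result in measure by a continuous function.

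For $0\le t\le1+\eta$, put $\tau(l)=\beta_\eta(t-\theta_i(Kl))$ and define the continuous name
$$
z^{i,t}(l)=\left(w_{\tau(l)}(l),\ \frac{u_{\tau(l)}(l)}{\int_Lu_{\tau(h)}(h)\,dh}\right).
$$
For each $i$, this is a path from $z_0$ to $z_1$ whose first component takes values in $U$. For a $K$-invariant $f\in C(Z)$, the choice of $\theta_i$ and equicontinuity in $t$ give
$$
\int_Lf(w_{\tau(l)}(l))\,u_{\tau(l)}(l)\,dl\longrightarrow\int_0^1\sigma(z_{\beta_\eta(t-s)})(f)\,ds\qquad(i\to\infty),
$$
uniformly in $t$. Taking $f=1$ shows that the normalizing factor tends to $1$. Therefore $\sigma(z^{i,t})$ converges, uniformly in $t$, to $\int_0^1\sigma(z_{\beta_\eta(t-s)})\,ds$.

For $s$ outside an interval of length $\eta$, the number $\beta_\eta(t-s)$ is $0$ or $1$. So the limit is within $2\eta$, in total variation, of the segment joining $\sigma(z_0)$ to $\sigma(z_1)$. This segment is a compact subset of the convex open set $\OO$. For small $\eta$ and large $i$, the whole path thus lies in $W$.
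\end{proof}

\subsection{Construction of the blocks.}

Lemma \ref{equi} gives a continuous $L$-equivariant map
$$
\iota:Y\to W,\qquad\iota(y)(l)=(F'(ly),1).
$$
Since $Y$ is connected and $W$ is open in $\mathcal V$, the image lies in a single path component $W_0$, which is open. Let $\mathcal N$ be the set of elements of $W_0$ whose $L$-orbits span finite-dimensional subspaces of $\mathcal V$. The operators \eqref{smooth} preserve $\mathcal V$ and show that $\mathcal N$ is dense in $W_0$. The first claim of Proposition \ref{blocks} now follows from Lemma \ref{paths}.

Given $z_1,\dots,z_J\in\mathcal N$, join each of them to $\iota(Y)$ by a path in $W_0$. Let $Q$ be the union of $\iota(Y)$ and all $L$-translates of these paths. It is a compact connected invariant subset of $W$. Choose $P_\kappa$ that moves the points of $Q$ by less than $\dist(Q,\mathcal V\setminus W)$.

Let $Q'$ be the union of $P_\kappa Q$ and all $L$-translates of the segments $[z_j,P_\kappa z_j]$. It is again a compact connected invariant subset of $W$, and it lies in a finite-dimensional invariant subspace $V'\subset\mathcal V$. For small $r$, the $r$-neighbourhood $U'$ of $Q'$ in $V'$ is bounded, connected, invariant and open in $V'$, and its closure lies in $W$. The map $P_\kappa\iota:Y\to U'$ is continuous and equivariant. Thus $\overline{U'}$ is an $L$-block containing $z_1,\dots,z_J$, and Proposition \ref{blocks} is proved. \qed

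\section{Almost free flows: proof of Theorem \ref{groups}.}\label{almostfree}

The first claim was proved in Section \ref{proofmain}. We now assume that all $K(n)$ are Lie groups.

\subsection{A flow with solvable stabilizers.}

A compact Lie group $S$ is solvable precisely when $S^0$ is a torus and $S/S^0$ is solvable. We use the following result of Oliver \cite[Theorem 4 and Proposition 8]{Ol}, in the form stated in \cite[Theorem 2.7]{CGL}.

\begin{theorem}[Oliver]
Every compact Lie group $L$ acts smoothly on a disk $D_L$ in such a way that the fixed set of a closed subgroup is a disk if the subgroup is solvable, and is empty otherwise.
\end{theorem}

As observed in \cite[Proposition 4.1]{CGL}, there are continuous $K(n)$-equivariant maps $D_{K(n+1)}\to D_{K(n)}$. They are built cell by cell on an equivariant cell decomposition \cite{Ill}, each extension being possible because the relevant fixed set of the target is contractible. The inverse limit is a flow $D$ in which {\it the stabilizer of every point in every $K(n)$ is solvable}.

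\subsection{Generic conjugates of solvable subgroups.}

\begin{lemma}\label{generic}
Let $\Gamma$ be a compact connected simple Lie group with trivial centre. Let $K,S\subset\Gamma$ be closed subgroups, with $S$ solvable and $\dim K<\rank\Gamma$. Then $K\cap\gamma S\gamma^{-1}=\{e\}$ for almost all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Put $r=\rank\Gamma$. We first show that the centralizer $C(s)$ of any $s\ne e$ has codimension at least $2r$. Take a maximal torus containing $s$. The codimension is the cardinality of the nonempty symmetric set $\Psi$ of roots $\alpha$ with $\alpha(s)\ne1$.

Let $\beta$ be a root outside the span of $\Psi$, so that $\beta(s)=1$. If $\beta$ were not orthogonal to some $\alpha\in\Psi$, the reflection of $\alpha$ in $\beta$ would be a root $\alpha-j\beta\in\Psi$ with $j\ne0$. This is impossible. So every root either lies in the span of $\Psi$ or is orthogonal to it. The root system is irreducible, hence $\Psi$ spans, and $|\Psi|\ge2r$.

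If $K\cap\gamma S\gamma^{-1}$ is nontrivial, it contains a nontrivial element of finite order. Each of $K$ and $S$ has only countably many conjugacy classes of such elements. Fix representatives $a\in K$ and $s\in S$ that are conjugate in $\Gamma$, say $a=\gamma_0s\gamma_0^{-1}$. The elements $\gamma$ that conjugate some member of the $S$-class of $s$ into the $K$-class of $a$ form the set $K\gamma_0C(s)S$. Since $\dim S\le r$, this is a smooth image of a manifold of dimension at most
$$
\dim K+(\dim\Gamma-2r)+r<\dim\Gamma.
$$
It is therefore null.
\end{proof}

\begin{proposition}\label{central}
If all $K(n)$ are connected Lie groups, then $G$ has a flow in which, for every invariant probability measure, almost every stabilizer is central in $G$.
\end{proposition}

\begin{proof}
Let $N$ be the intersection of the kernels of all continuous homomorphisms from $G$ to compact Lie groups. Closed subgroups of $K(n)$ satisfy the descending chain condition. Hence there is one such homomorphism $G\to\Gamma_n$ whose kernel meets $K(n)$ in $N\cap K(n)$. Let $G$ act on $\Gamma_n$ by left translations, and put $Y=D\times\prod_n\Gamma_n$. All stabilizers in $Y$ lie in $N$.

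Fix an invariant measure and a group $K=K(n)$. For $m\ge n$, the quotient of $K(m)$ by its centre is a product of simple groups. Call a factor {\it large} if its rank exceeds $\dim K$. The stabilizer of $ly$ in $K$ is $K\cap lSl^{-1}$, where $S$ is the stabilizer of $y$ in $K(m)$, a solvable group. By Lemma \ref{generic} and Fubini's theorem, the stabilizer in $K$ of almost every point projects trivially to every large factor of every $K(m)$. It suffices to show that an element $g\in N\cap K$ with this last property is central in $G$.

Suppose that $g$ is not central in some $K(n')$, $n'\ge n$. The closed normal subgroup of $K(n')$ generated by $g$ then contains a nontrivial connected simple normal subgroup $T$. This subgroup lies in $N$ and projects trivially to all large factors of $K(m)$, $m\ge n'$. So it projects nontrivially to a factor of rank at most $\dim K$. The adjoint representations of these factors give, for some $d$ and infinitely many $m$, homomorphisms $K(m)\to U(d)$ that are nontrivial on $T$.

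The commutator subgroup $K(j)'$ is semisimple, so it has only finitely many classes of $d$-dimensional representations. For $j\ge n'$, its homomorphisms to $U(d)$ that are nontrivial on $T$ thus form a compact set. A diagonal argument yields a finite-dimensional unitary representation $\tau$ of $\bigcup_jK(j)'$, continuous on each $K(j)'$ and nontrivial on $T$. Passing to a constituent, we may assume that $\tau$ is irreducible. It is then irreducible on $K(j)'$ for all large $j$.

The group $K(j)$ is the product of $K(j)'$ and its centre. By Schur's lemma, for large $j$ there is a unique homomorphism $\bar\tau$ from $K(j)$ to the projective unitary group such that
$$
\tau(khk^{-1})=\bar\tau(k)\tau(h)\bar\tau(k)^{-1},\qquad k\in K(j),\ h\in K(j)'.
$$
These homomorphisms are continuous and, by uniqueness, compatible. They define a continuous homomorphism from $G$ to a compact Lie group. It is nontrivial on $T$, because the nontrivial connected semisimple group $\tau(T)$ does not consist of scalars. This contradicts $T\subset N$.
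\end{proof}

\subsection{Proof of the second claim of Theorem \ref{groups}.}

The subgroup $G^0$ is open and normal, and $G/G^0$ is a countable locally finite group.

Assume that each nontrivial central element of $G^0$ acts without fixed points on some $G^0$-flow. The centre of $G^0$ meets each $K(n)^0$ in a compact abelian Lie group, so it has only countably many torsion elements. Multiply the $G^0$-flow of Proposition \ref{central} by one fixed-point-free flow for each nontrivial central torsion element. A compact Lie group without torsion is trivial, so the product $Y$ is an almost free $G^0$-flow.

Consider the coinduced space
$$
\widetilde Y=\{f:G\to Y\mid f(hg)=hf(g)\text{ for }h\in G^0\},\qquad(g'f)(g)=f(gg').
$$
It is homeomorphic to a countable power of $Y$, and it is a $G$-flow because $G^0$ is open. Evaluation at $e$ is $G^0$-equivariant. Hence, for any invariant measure on $\widetilde Y$, almost every stabilizer meets $G^0$ trivially. Multiplying $\widetilde Y$ by a free flow of $G/G^0$ (see Section \ref{odometer}) gives an almost free $G$-flow.

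Conversely, let $N$ be the set of central elements of $G^0$ that have a fixed point in every $G^0$-flow, and suppose that $N\ne\{e\}$. The fixed set of a central element is closed and invariant, so $N$ acts trivially on every minimal $G^0$-flow. Also, $N$ is invariant under conjugation by $G$. In any $G$-flow, the points fixed by all of $N$ therefore form a nonempty closed $G$-invariant set. This set carries an invariant measure, which is not essentially free. \qed

For the five groups of Corollary \ref{classical}, the centre of $G^0$ is trivial, and the corollary follows.

\section{Three examples and the end of the proof of Theorem \ref{varad}.}\label{examples}

\subsection{An action with no continuous realization.}\label{odometer}

Choose Borel sets $\Sigma_n\subset K(n+1)$ that meet each coset $K(n)l$ exactly once. Define $r_n:K(n+1)\to K(n)$ by $r_n(ks)=k$ for $k\in K(n)$, $s\in\Sigma_n$. These maps are Borel and $K(n)$-equivariant, so $G$ acts in a Borel way on $X=\varprojlim(K(n),r_n)$. The action is free.

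The Haar measures are compatible with the maps $r_n$. Their projective limit is the unique invariant probability measure on $X$, and it is therefore ergodic. If the groups $K(n)$ are finite, $X$ is a free flow. These facts were used above.

If $G$ is locally compact, then some $K(n)$ is open by Baire's theorem. Hence $G$ is second countable, and Varadarajan's theorem \cite[Theorem 3.2]{Var} applies.

Suppose that $G$ is not locally compact. Passing to a subsequence, we may assume that no $K(n)$ is open in $K(n+1)$. Every nonempty open subset of $K(n+1)$ then meets infinitely many cosets of $K(n)$. So we can choose $\Sigma_n$ to contain a countable dense subset $D_n$ of $K(n+1)$. Give each $D_n$ the discrete topology. The perfect Polish space $B=\prod_nD_n$ embeds in $X$ by the Borel map
$$
(s_1,s_2,\dots)\longmapsto(e,\ s_1,\ s_1s_2,\ s_1s_2s_3,\ \dots).
$$
The following category argument is in the spirit of \cite{KL}.

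\begin{proposition}\label{baire}
Let $f:X\to\R$ be a Borel function such that $g\mapsto f(gx)$ is continuous for every $x$. Then $f$ is constant on a comeagre subset of $B$.
\end{proposition}

\begin{proof}
Let $\eps>0$. By the Baire property, there exist a closed interval $I$ of length $\eps$ and a cylinder, given by fixing $s_1,\dots,s_{m-1}$, such that $f\in I$ on a comeagre part of the cylinder. Since $D_m$ is countable and discrete, for a comeagre set of tails $t=(s_{m+1},s_{m+2},\dots)$ we have
$$
f(s_1,\dots,s_{m-1},s,t)\in I\qquad\text{for all }s\in D_m.
$$
All points of $B$ with a given tail $t$ lie in one $K(m+1)$-orbit. The points displayed above are dense in that orbit, because $s_1\cdots s_{m-1}D_m$ is dense in $K(m+1)$. By continuity along the orbit, $f\in I$ at all points of $B$ with tail $t$. Thus $f\in I$ on a comeagre subset of $B$. Letting $\eps\to0$ proves the claim.
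\end{proof}

An injective equivariant Borel map from $X$ into a separable metrizable $G$-space with continuous orbit maps would give countably many functions as in Proposition \ref{baire} that separate the points of $X$. They would all be constant on one comeagre, hence uncountable, subset of $B$. This contradiction completes the proof of Theorem \ref{varad}.

\subsection{The infinite spin group.}

The central element $-1$ of $\Spin(\infty)=\bigcup_n\Spin(n)$ has a fixed point in every flow $Y$. Otherwise, by compactness, there would be a continuous map $F$ from $Y$ to a sphere $S^N$ with $F((-1)y)=-F(y)$. Realize $\Spin(n)$ in the Clifford algebra of $\R^n$ and fix $y\in Y$. The map
$$
S^{n-1}\to S^N,\qquad v\mapsto F((ve_1)y),
$$
is continuous and odd for every $n$, contrary to the Borsuk--Ulam theorem.

The fixed set of $-1$ is closed and invariant, and so it carries an invariant measure. Consequently, no essentially free probability-preserving action of $\Spin(\infty)$ has a model that is minimal or has a unique invariant measure. By Corollary \ref{classical}, every essentially free ergodic probability-preserving action of its quotient $SO(\infty)$ has a model with both properties.

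\subsection{A Gaussian action that is not free.}

Let $U(\infty)$ act on $\mathbb C^{\mathbb N}$ with the standard Gaussian measure, which is invariant and ergodic. For every $n$, every orbit contains a point whose first $n$ coordinates vanish, and such a point is fixed by $U(n)$. Every model therefore contains a $U(n)$-fixed point for each $n$, and by compactness a $U(\infty)$-fixed point. No model of this action is minimal or has a unique invariant measure, so essential freeness cannot be dropped from Corollary \ref{classical}.

\end{document}
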